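# Cores, quotients and Schur elements in arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chlouveraki, Gramain and Jacon proved that a Schur element of type $A$ is, up to sign, the product of Schur elements attached to the core and to the quotient. We extend this factorisation to Ariki–Koike algebras of every level, for two notions of core. For the componentwise core, it holds with generic parameters and an explicit sign. For the Jacon–Lecouvey core, it holds after a cyclotomic specialisation, with an explicit factor depending only on the multicharges. We also classify the multicharges for which the Schur element of the Jacon–Lecouvey $e$-core always divides that of the multipartition, for every $e\geq4$, and for every $e$ in the fundamental domain.

*2020 Mathematics Subject Classification:* 05E10, 20C08.

## 1. Introduction

Much of the character theory of the Hecke algebra of the symmetric group can be read from partitions. Hook lengths give the Schur elements, while $e$-cores and $e$-quotients describe the blocks at a primitive $e$-th root of unity. The two are linked by the theorem of Bessenrodt, Gramain and Olsson [BGO] that the hook lengths of a partition contain those of its core. This refines a degree formula of Malle and Navarro [MN].

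For the Ariki–Koike algebra of type $G(l,1,n)$, partitions are replaced by $l$-partitions $\boldsymbol\lambda$. The Schur elements $s_{\boldsymbol\lambda}$ were computed by Geck, Iancu and Malle [GIM], and expressed through generalised hook lengths in [CJ1]. There are now two natural cores. One is the tuple $\boldsymbol\lambda^\bullet$ of the $e$-cores of the components. The other is the core $\boldsymbol\lambda^\circ$ of Jacon and Lecouvey [JL], which describes the blocks. It depends on a multicharge $\mathbf s$ and comes with a new multicharge $\mathbf s^\circ$.

Put $\tilde s_{\boldsymbol\lambda}=(q-1)^ns_{\boldsymbol\lambda}$. For $l=1$, Chlouveraki, Gramain and Jacon [CGJ, Theorem 3.3.1] factorise $\tilde s_\lambda$, up to sign, as the Schur element of the core times a specialised Schur element of the quotient. For $l>1$, they give only a divisibility statement [CGJ, Proposition 3.4.1]. It involves an extra factor, and it concerns the specialisation $Q_j\mapsto q^{s_j}$, under which many Schur elements vanish.

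Our first aim is to establish the factorisation for all $l$. Theorem 3.3.1 is the identity
$$\tilde s_{\boldsymbol\lambda}=(-1)^{(e-1)|\boldsymbol\mu|}\operatorname{sgn}_e(\boldsymbol\lambda)\;\tilde s_{\boldsymbol\lambda^\bullet}\;\theta(\tilde s_{\boldsymbol\mu})$$
between generic Schur elements, where $\boldsymbol\mu$ is the quotient of level $el$. Theorem 3.3.3 is its counterpart for $\boldsymbol\lambda^\circ$ and the level-rank dual quotient, under a specialisation for which no Schur element vanishes. Both reduce to the theorem of [CGJ] when $l=1$.

Our second aim is to decide whether the extra factor in the divisibility statement can be removed. In general it cannot. It even needs multiplicities that are missing from the printed statement (Example 3.4.4), and we show that these are optimal at the level of hook lengths. Theorem 3.4.3 determines exactly when no factor is needed. For instance, if $e\geq4$ and $D=\max s_j-\min s_j\geq5$, this happens if and only if $\operatorname{lcm}(1,\dots,D-1)$ divides $e$. The classification covers all $\mathbf s$ when $e\geq4$, and all $e$ in the domain $D\le e$ of [JL]. Some cases with $e\in\{2,3\}$ outside that domain remain open.

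The idea of reading one symbol along two systems of runners comes from Malle's work on unipotent degrees [Mal], and it also underlies [MN] and [BGO]. In particular, Theorem 3.3.1 could be derived up to a unit from the hook decomposition of [BGO, Theorem 3.3]. For coprime $e$ and $l$, Theorem 3.3.3 compares the $e$-quotient and the $l$-quotient of a single partition, which is the setting of Trinh and Xue [TX]. We give one direct proof, which covers all these situations and keeps track of the units.

## 2. Generalised hook lengths and cores

Throughout, $l,e\in\mathbb Z_{>0}$ and $x_+=\max(x,0)$. The letters $h$ and $m$ denote positive integers unless stated otherwise.

### 2.1. Symbols

The *$\beta$-set* of a partition $\lambda$ with charge $s\in\mathbb Z$ is $\{\lambda_k-k+s\mid k\geq1\}$. Its elements are called *beads*. An $l$-partition $\boldsymbol\lambda$ and a multicharge $\mathbf s\in\mathbb Z^l$ give a *symbol* $X=(X_1,\dots,X_l)$ of $\beta$-sets. We write $D=D(\mathbf s)=\max s_j-\min s_j$.

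A *profile* is a function $f:\mathbb Z\to\{0,\dots,l\}$ equal to $l$ for $x\ll0$ and to $0$ for $x\gg0$. Its *partial values* are its values other than $0$ and $l$, counted with multiplicity. The profile of $X$ is $f(x)=\sharp\{j\mid x\in X_j\}$. Set
$$N_h(f)=\sum_xf(x)\bigl(l-f(x-h)\bigr),\qquad B_h(\mathbf s)=\sum_{i<j}\bigl(|s_i-s_j|-h\bigr)_+,\qquad c_h(X)=N_h(f)-B_h(\mathbf s).$$
Since $|X_i\setminus(X_j+h)|-|(X_j+h)\setminus X_i|=s_i-s_j-h$, we have
$$c_h(X)=\sum_{i,j}\min\bigl(|X_i\setminus(X_j+h)|,\ |(X_j+h)\setminus X_i|\bigr)\geq0.\tag{2.1}$$
In the language of [CGJ], $N_h$ counts the BGO-hooks of length $h$, and $c_h$ counts the CJ-hooks of length $\pm h$ [CGJ, Proposition 2.3.7]. We also put
$$w_m(X)=\sum_{m\mid h}c_h(X),\qquad E_m(\mathbf s)=\sum_{m\mid h}B_h(\mathbf s).$$

We call $X$ *nested* if its components are totally ordered by inclusion. If $X$ is nested and $\mathbf s$ is weakly increasing, then $X_j=\{x\mid f(x)>l-j\}$. So the partial values of a nested symbol depend only on $\mathbf s$. They are $p_1\geq\dots\geq p_D$, where
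$$p_k=\sharp\{j\mid s_j\geq\min\mathbf s+k\}.$$
Conversely, any profile with these partial values is, after a translation, the profile of a nested symbol of multicharge $\mathbf s$. The weakly decreasing one corresponds to the empty multipartition, for which all $c_h$ vanish. Hence
$$B_h(\mathbf s)=\sum_{k=1}^{D-h}p_{k+h}(l-p_k).\tag{2.2}$$

### 2.2. Cores and quotients

Let $1\le j\le l$ and $0\le r<e$. In the $\beta$-set of $\lambda^j$ with charge $0$, the beads congruent to $r$ modulo $e$ are
$$y_{j,r}+e(\mu^{j,r}_k-k),\qquad k\geq1,$$
for a unique integer $y_{j,r}$ and a unique partition $\mu^{j,r}$. The $el$-partition $\boldsymbol\mu=(\mu^{j,r})$ is the *componentwise quotient*. Replacing it by the empty one gives the *componentwise core* $\boldsymbol\lambda^\bullet$, and $|\boldsymbol\lambda|=|\boldsymbol\lambda^\bullet|+e|\boldsymbol\mu|$. We write $\operatorname{sgn}_e(\boldsymbol\lambda)=(-1)^L$, where $L$ is the total leg length of the rim $e$-hooks removed in passing to $\boldsymbol\lambda^\bullet$.

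The *$(e,\mathbf s)$-core* is obtained from $X$ by performing the following moves for as long as some target position is empty:

- a bead $x\in X_j$ with $j<l$ goes to position $x$ in $X_{j+1}$;
- a bead $x\in X_l$ goes to position $x-e$ in $X_1$.

The result $X^\circ$ satisfies $X_1^\circ\subseteq\dots\subseteq X_l^\circ\subseteq X_1^\circ+e$. Its multipartition is $\boldsymbol\lambda^\circ$ and its multicharge is $\mathbf s^\circ$. As in [CGJ], we allow arbitrary $\mathbf s$.

For $0\le r<e$, let $\nu^r$ and $d_r$ be the partition and the charge of the $\beta$-set
$$\{lk-j\mid 1\le j\le l,\ r+ek\in X_j\}.$$
The $e$-partition $\boldsymbol\nu$ is the *level-rank quotient*; this construction is due to Uglov [Ug]. Each move removes one node from $\boldsymbol\nu$ and preserves $\mathbf d=(d_r)$.

A profile is *packed* if it has the form $(\dots,l,l,\epsilon,0,0,\dots)$ with $0\le\epsilon<l$. The position of $\epsilon$ is its *marked position*. For a profile $F$, let $\overline F$ be the packed profile with $\sum_k(\overline F-F)(k)=0$. For $r\in\mathbb Z$, write $F_r(k)=f(r+ek)$, and call this a *class* of $f$. The profile $f^\circ$ of $X^\circ$ is obtained by packing each class of $f$.

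### 2.3. Hook lengths of the core

For profiles $F$ and $G$, put
$$\langle F,G\rangle=\sum_k\bigl(\overline F(k)\overline G(k)-F(k)G(k)\bigr).$$

**Lemma 2.3.1.** *We have $\langle F,G\rangle\geq0$. This number does not increase when $F$ and $G$ are replaced by their weakly decreasing rearrangements.*

*Proof.* Work in an interval containing all the variation of $F$ and $G$. Rearranging preserves $\overline F$ and $\overline G$, and by the rearrangement inequality it does not decrease $\sum FG$. So we may assume that $G$ is weakly decreasing. The numbers $\gamma_i=\sum_{k\le i}(\overline F-F)(k)$ are non-negative, so
$$\sum(\overline F-F)G=\sum_i\gamma_i\bigl(G(i)-G(i+1)\bigr)\geq0.$$
In the same way, $\sum\overline F(\overline G-G)\geq0$. Add the two inequalities. ∎

Define $\kappa_h(f)=N_h(f)-N_h(f^\circ)$ and $K_m(f)=\sum_{m\mid h}\kappa_h(f)$. Then
$$\kappa_h(f)=\sum_x\bigl(f^\circ(x)f^\circ(x-h)-f(x)f(x-h)\bigr)=\sum_{r=0}^{e-1}\langle F_r,F_{r-h}\rangle\geq0,\tag{2.3}$$
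and
$$\begin{aligned}c_h(X^\circ)-c_h(X)&=B_h(\mathbf s)-B_h(\mathbf s^\circ)-\kappa_h(f),\\ w_m(X^\circ)-w_m(X)&=E_m(\mathbf s)-E_m(\mathbf s^\circ)-K_m(f).\end{aligned}\tag{2.4}$$

Our extremal examples all have the same shape. Let $I=\{0,e,\dots,(k-1)e\}$. We call $f$ *simple* if the following hold:

- on the multiples of $e$, it equals $l$ below $I$, takes partial values on $I$, and vanishes above $I$;
- each class $r\not\equiv0$ is packed, with a value $\epsilon_r$ at its marked position $a_r\in r+e\mathbb Z$.

**Lemma 2.3.2.** *Let $f$ be simple. Suppose that $I+h$ and $I-h$ are disjoint from $I$, and that $f$ is constant on each of them. Then $\kappa_h(f)=0$.*

*Proof.* The function $f^\circ-f$ is supported on $I$ and has sum zero. By (2.3),
$$\kappa_h(f)=\sum_{x\in I}(f^\circ-f)(x)\bigl(f(x-h)+f(x+h)\bigr)=0.\qquad∎$$

The inequality in the next result is contained in [CGJ, Proposition 2.3.9]. The point here is that it is sharp.

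**Proposition 2.3.3.** *We have $c_h(X^\circ)\le c_h(X)+B_h(\mathbf s)$ for all $h$, and $c_h(X^\circ)=0$ if $e\mid h$. For every $e\geq2$ and every $\mathbf s$, there is a nested $X$ for which the inequality is an equality for all $h<D$ with $e\nmid h$.*

*Proof.* The inequality follows from (2.3) and (2.4). If $e\mid h$, then $N_h(f^\circ)=0$, so $c_h(X^\circ)=0$ by (2.1).

For sharpness, take a simple profile with all $D$ partial values on $I$, all $\epsilon_r=0$, and all $a_r>(e+1)D$. For the stated $h$, we have $f=l$ on $I\pm h$, so $\kappa_h(f)=0$. Moreover $f^\circ$ has at most one partial value, so $B_h(\mathbf s^\circ)=0$. ∎

### 2.4. Weights of the core

We say that $(e,\mathbf s)$ is *good at $m$* if $w_m(X^\circ)\le w_m(X)$ for every nested $X$ of multicharge $\mathbf s$. This always holds for $l=1$; see [BGO] and [Fa].

**Proposition 2.4.1.** *The pair $(e,\mathbf s)$ is good at $m$ if $m\geq D$, if $e\mid m$, or if $m\mid e$.*

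*Proof.* The first two cases follow from Proposition 2.3.3. Suppose that $m\mid e$. Choose $N$ with $f=f^\circ=l$ below $N$, and let $T_r$ be the sum of the $f(x)$ with $x\geq N$ and $x\equiv r \pmod m$. Then
$$\sum_{m\mid h}N_h(f)=l\sum_{x\geq N}\Bigl\lfloor\frac{x-N}m\Bigr\rfloor f(x)-\frac12\sum_{r\bmod m}T_r^2+\frac12\sum_{x\geq N}f(x)^2.$$
The $T_r$ are the same for $f$ and $f^\circ$. Therefore
$$K_m(f)=\frac lm\sum_xx\,(f-f^\circ)(x)+\frac12\sum_x\bigl(f(x)^2-f^\circ(x)^2\bigr).$$
The contribution of each class modulo $e$ to this expression is unchanged when that class is translated by any integer.

Translate the classes of $f$ so that the marked positions of $f^\circ$ land on $0,\dots,e-1$, with their values in weakly decreasing order. We obtain a profile $g$ such that $g^\circ$ is weakly decreasing. The partial values of $g$ and $g^\circ$ are those of $f$ and $f^\circ$, and $K_m(g)=K_m(f)$. If $Y$ is a nested symbol with profile $g$, then (2.4) gives
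$$w_m(X^\circ)-w_m(X)=w_m(Y^\circ)-w_m(Y)=-w_m(Y)\le0.\qquad∎$$

**Proposition 2.4.2.** *Let $m<D$ and $g=\gcd(m,e)$. The pair $(e,\mathbf s)$ is not good at $m$ in either of the following cases:*

1. *$g=1$, $m\geq3$ and $D\le m+e-2$;*
2. *$g\geq2$, $m\nmid e$ and $D\le e-e/g+2$.*

*Proof.* We construct a simple profile with $K_m(f)=0$ in which both $p_1$ and $p_D$ are placed on $I$. In this construction, $h$ is any non-zero multiple of $m$, of either sign.

In case (1), take $|I|=m-1$. Use the remaining $D-m+1\le e-1$ partial values as values $\epsilon_r$, and set the other $\epsilon_r$ to zero. Choose every $a_r\equiv-e\pmod m$. The elements of $I\cup\{-e\}$ are distinct modulo $m$. So $I+h$ meets neither $I$ nor any $a_r$, and $f$ is constant on it.

In case (2), take $I=\{0,e\}$. Place the remaining $D-2$ partial values in distinct classes $r\not\equiv0\pmod g$, of which there are $e-e/g$. For the non-zero classes with $g\mid r$, take $\epsilon_r=0$ and $a_r\equiv0\pmod m$. The set $I+h$ lies in a class divisible by $g$. Since $m\nmid e$, it is disjoint from $I$, and $e+h$ is not a marked position. So $f$ is again constant on $I+h$.

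In both cases, Lemma 2.3.2 gives $K_m(f)=0$. By (2.4), it remains to prove that $E_m(\mathbf s^\circ)<E_m(\mathbf s)$.

We may assume that $\mathbf s$ is weakly increasing. Let $u_j=\sharp\{x\in I\mid f(x)>l-j\}$, and write $s_j=u_j+v_j$. Both $(u_j)$ and $(v_j)$ are weakly increasing. We have $s_j^\circ=u_j^\circ+v_j$, where $(u_j^\circ)$ is the weakly increasing sequence with the same sum as $(u_j)$ whose entries differ by at most $1$.

We reach $(u_j^\circ)$ by repeatedly transferring one unit from the first maximal entry $u_j$ to the last minimal entry $u_i$, while $u_j-u_i\geq2$. At each transfer, the current multicharge satisfies $s_j-s_i\geq2$. The function $x\mapsto(|x|-h)_+$ is convex, so the pairs $\{i,k\}$ and $\{j,k\}$ together do not increase $B_h$, for any $h\geq1$. Neither does the pair $\{i,j\}$, and it strictly decreases $B_h$ if $s_j-s_i>h$. Since $p_1$ and $p_D$ are placed on $I$, the first transfer has $s_j-s_i=D>m$. Hence $E_m$ strictly decreases. ∎

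For $m=2$, the answer depends on the multiplicities $n_k=\sharp\{j\mid s_j=\min\mathbf s+k\}$.

**Proposition 2.4.3.** *Let $e\geq3$ be odd.*

1. *If $D=3$, then $(e,\mathbf s)$ is good at $2$ if and only if*
$$n_0\le n_2+n_3\quad\text{and}\quad n_3\le n_0+n_1.\tag{2.5}$$
2. *If $D=4$, then $(e,\mathbf s)$ is good at $2$ if and only if*
$$n_1\le n_3+n_4\le l/2\quad\text{and}\quad n_3\le n_0+n_1\le l/2.\tag{2.6}$$

*Proof.* Put $E=E_2(\mathbf s)$ and $M=K_2(f)+E_2(\mathbf s^\circ)$. We must decide whether $M\geq E$ for all $f$ with partial values $p_1,\dots,p_D$. By Lemma 2.3.1, we may assume that each class is weakly decreasing. We use the symmetry $f(x)\mapsto l-f(-x)$, which preserves $E$ and $M$.

By (2.3), $K_2(f)$ is a sum of non-negative contributions from single classes and from pairs of classes. A pair $F,G$ contributes $\sum_i\langle F,G(\cdot+i)\rangle$, where $i$ runs over the integers of one parity. Translating one class by $e$ changes that parity. Suppose that $F$ has partial values $v_1\geq\dots\geq v_k$ at positions $1,\dots,k$, with $k\le4$. The numbers $\gamma_i$ of Lemma 2.3.1 vanish unless $1\le i<k$, in which case
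$$\gamma_i=\min\Bigl(\sum_{j\le i}(l-v_j),\ \sum_{j>i}v_j\Bigr).$$
Direct evaluation gives the following.

**(a)** The class $F$ by itself contributes $\sum_{i=1}^{k-2}v_{i+2}(l-v_i)$.

**(b)** If $G$ is packed, with value $\epsilon$ at its marked position $i$, then $\langle F,G\rangle=(l-\epsilon)\gamma_{i-1}+\epsilon\gamma_i$. So the pair contributes at least $\epsilon^*\sum_i\gamma_i$, where $\epsilon^*=\min(\epsilon,l-\epsilon)$. If $k=2$, equality holds for a suitable parity.

**(c)** If $k=2$, let $\gamma\le\delta$ be the two numbers $l-v_1$ and $v_2$. Two such classes contribute $\gamma(l-\delta')+\gamma'(l-\delta)$ if their first partial values lie at integers of the same parity, and $\gamma\delta'+\gamma'\delta$ otherwise. In the second case, by (b), any class without partial values adds at least $l\min(\gamma,\gamma')$.

If the partial values all lie in one class, then $M\geq E$ by (a) and (2.2). If they lie in distinct classes, then $f=f^\circ$ and $M=E$. We examine the other distributions.

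*Proof of (1).* Write $(p_1,p_2,p_3)=(a,b,c)$. Then $E=c(l-a)$, and (2.5) reads $l-a\le b\le l-c$. When exactly two values share a class, $E_2(\mathbf s^\circ)=0$. By (b), the least values of $M$ for the three choices of this pair are
$$\min(l-a,b)\,c^*,\qquad\min(l-b,c)\,a^*,\qquad\min(l-a,c)\,b^*.$$
The first is less than $E$ if $b<l-a$, and the second is less than $E$ if $b>l-c$. If $l-a\le b\le l-c$, the first two equal $E$. So does the third at least, because $b^*\geq\max(l-a,c)$.

*Proof of (2).* Write $(p_1,\dots,p_4)=(a,b,c,d)$, $\alpha=l-a$ and $\beta=l-b$. Then $\alpha\le\beta$, $d\le c$ and $E=\alpha c+\beta d$. The symmetry exchanges $(\alpha,\beta)$ with $(d,c)$. Condition (2.6) is the conjunction of
$$(*)\quad\beta,c\le l/2,\qquad\qquad(**)\quad\beta\le\alpha+c,\quad c\le\beta+d.$$

*One pair and two single values.* Let $\epsilon,\epsilon'$ be the single values. Let $\rho\in[0,l]$ be congruent modulo $l$ to the sum of the pair. By (b) and (2.2), the least value of $M$ is
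$$\gamma(\epsilon^*+\epsilon'^*)+\min(\rho,\epsilon,\epsilon')\bigl(l-\max(\rho,\epsilon,\epsilon')\bigr).$$
Up to symmetry, there are four pairs to consider.

- For $(a,d)$, we may assume $d\le\alpha$. Then $M-E=d(b^*-\beta)+d(c^*-c)$, which is non-negative exactly when $(*)$ holds. Assume $(*)$ from now on.
- For $(b,c)$, we may assume $c\le\beta$. Then $M-E=d\bigl(\min(\alpha,\beta-c)-(\beta-c)\bigr)$, which is non-negative exactly when $(**)$ holds. Assume $(**)$ from now on.
- For $(c,d)$, we get $M-E=\min(b,c+d)\min(\alpha,l-c-d)-\alpha(c-d)$. If $\alpha\le l-c-d$, this is non-negative because $\min(b,c+d)\geq c$. Otherwise $c+d>b$, and we use $b\geq\alpha$ and $l-c-d\geq c-d$.
- For $(b,d)$, we get $M-E=d(\alpha+c-\beta)$ if $\alpha+d\le\beta$, and $M-E=(c-d)(\beta-\alpha)$ otherwise. Both are non-negative.

This proves that (2.6) is necessary. Two distributions remain.

*Two pairs.* For the pairs $(a,b)$ and $(c,d)$, the two contributions in (c) are $E$ and $\alpha(l-c)+d(l-\beta)\geq E$. For the other two pairings, $(\gamma,\delta,\gamma',\delta')$ is a permutation of $(\alpha,\beta,c,d)$, and $\gamma+\gamma'\geq\min(\alpha,c)+\min(\beta,d)$. By $(*)$, the first contribution is at least $\frac l2(\gamma+\gamma')\geq E$. The second is one of
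$$E,\qquad \alpha d+\beta c\geq E,\qquad \alpha\beta+cd=E-(d-\alpha)(\beta-c).$$
The last is at least $E-\alpha d$ by $(**)$. Since $e\geq3$, there is a class without partial values, and it adds at least $l\min(\alpha,d)\geq\alpha d$.

*A triple and a single value.* By symmetry, the triple is $(a,b,v)$ and the single value is $\epsilon$, where $\{v,\epsilon\}=\{c,d\}$. By (a) and (b),
$$M-E\geq\min\bigl(\epsilon(\alpha+\beta),\,cd\bigr)+(\alpha-\beta)d,$$
which is non-negative by $(**)$. ∎

## 3. Schur elements of Ariki–Koike algebras

### 3.1. Generic Ariki–Koike algebras

The Ariki–Koike algebra over $\mathbb Z[Q_1^{\pm1},\dots,Q_l^{\pm1},q^{\pm1}]$ has generators $T_0,\dots,T_{n-1}$. They satisfy the braid relations of type $B_n$, together with $\prod_j(T_0-Q_j)=0$ and $(T_i-q)(T_i+1)=0$ for $i\geq1$. Its canonical symmetrising trace is $\sum_{\boldsymbol\lambda}\chi^{\boldsymbol\lambda}/s_{\boldsymbol\lambda}$, summed over the $l$-partitions of $n$.

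The elements $\tilde s_{\boldsymbol\lambda}=(q-1)^ns_{\boldsymbol\lambda}$ are Laurent polynomials, and $\tilde s_{\boldsymbol\emptyset}=1$. They are invariant under a common rescaling of the $Q_j$, and under a simultaneous permutation of components and parameters. We use the following formula; see also [Ch, Theorem 4.2].

**Theorem 3.1.1** ([GIM])**.** *Let $L$ be at least the number of parts of each $\lambda^j$, and put $b_{j,k}=\lambda^j_k-k+L$ for $1\le k\le L$. List the elements $Q_jq^{b_{j,k}}$ as $z_1,\dots,z_{lL}$, using a fixed order on the pairs $(j,k)$. Then*
$$\tilde s_{\boldsymbol\lambda}=(-1)^{n}\,C\;\frac{\prod_{j,k}\prod_{i=1}^l\prod_{b=1}^{b_{j,k}}(1-q^bQ_j/Q_i)}{\prod_{a<a'}(z_a-z_{a'})},$$
*where $C$ is independent of $\boldsymbol\lambda$ and $n$, and equals $\prod_{i<j}(Q_i-Q_j)^L$ times a signed monomial.*

### 3.2. Abaci with two systems of runners

Let $K$ be a field, let $\Omega\subset K^\times$, and let $\deg:\Omega\to\mathbb Z$ have finite fibres. A *step* is an element $p\in K^\times$ such that $p\Omega=\Omega$ and multiplication by $p$ raises the degree by a positive constant. The finitely many $\langle p\rangle$-orbits on $\Omega$ are the *$p$-runners*. A *configuration* is a subset $Z\subset\Omega$ that contains all elements of sufficiently small degree and none of sufficiently large degree.

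On the $j$-th $p$-runner, the beads of $Z$ are $A_jp^{\lambda^j_k-k}$ for $k\geq1$, with a unique $A_j\in\Omega$ and a unique partition $\lambda^j$. We write $n_p(Z)=|\boldsymbol\lambda|$, and we let $S_p(Z)$ be the value of $\tilde s_{\boldsymbol\lambda}$ at $Q_j=A_j$, $q=p$. Sliding the beads down gives a configuration $Z^p$ and a bijection
$$\pi_p:Z\to Z^p,\qquad A_jp^{\lambda_k^j-k}\mapsto A_jp^{-k}.$$

Fix $N$ such that $Z$ contains every element of degree less than $N$. Sliding does not move these beads. Let $\mathbf z=(z_1,\dots,z_M)$ list the other beads in any order, and set
$$\phi(z)=\prod_{\substack{\omega\in\Omega\\N\le\deg\omega<\deg z}}\Bigl(1-\frac z\omega\Bigr),\qquad\Psi(\mathbf z)=\frac{\prod_a\phi(z_a)}{\prod_{a<a'}(z_a-z_{a'})}.$$
The function $\Psi$ is non-zero and alternating. The key point is that it does not involve $p$.

**Lemma 3.2.1.** *For every step $p$, we have $S_p(Z)=(-1)^{n_p(Z)}\,\Psi(\mathbf z)/\Psi(\pi_p\mathbf z)$.*

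*Proof.* We use induction on $n_p(Z)$. Both sides equal $1$ if $n_p(Z)=0$. Otherwise, choose a bead $z$ with $z/p\notin Z$. Replace $z$ by $z/p$ to obtain $Z'$ and $\mathbf z'$. Then $\pi_p\mathbf z'=\pi_p\mathbf z$ and $n_p(Z')=n_p(Z)-1$.

Take $L$ large enough that each $U_j=A_jp^{-L}$ has degree less than $N$. Theorem 3.1.1, with $Q_j=U_j$ and $q=p$, gives
$$\frac{S_p(Z)}{S_p(Z')}=-\prod_j\Bigl(1-\frac z{U_j}\Bigr)\prod_y\frac{1-z/(py)}{1-z/y},$$
where $y$ runs over the beads other than $z$ in $\bigcup_jU_jp^{\mathbb N}$.

Let $V_j$ be the lowest position of degree at least $N$ on the $j$-th runner. The factors with $y=U_j,\dots,V_j/p$ telescope to $(1-z/V_j)/(1-z/U_j)$. So we may replace $U_j$ by $V_j$ and keep only the $y$ of degree at least $N$.

Now substitute $\omega\mapsto\omega/p$ in the product defining $\phi(z/p)$. Since $\deg(z/p)\geq N$, each $V_j$ has smaller degree than $z$, and we find
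$$\phi(z)/\phi(z/p)=\prod_j(1-z/V_j).$$
Hence $S_p(Z)/S_p(Z')=-\Psi(\mathbf z)/\Psi(\mathbf z')$, as required. ∎

**Proposition 3.2.2.** *For any two steps $q$ and $t$,*
$$S_q(Z)=(-1)^{n_q(Z)+n_q(Z^t)+n_t(Z)}\;S_q(Z^t)\;S_t(Z)\;\frac{\Psi(\pi_q\pi_t\mathbf z)}{\Psi(\pi_q\mathbf z)}.$$

*Proof.* Apply Lemma 3.2.1 to $(Z,q)$, to $(Z,t)$, and to $(Z^t,q)$ with the list $\pi_t\mathbf z$. ∎

### 3.3. Factorisation of Schur elements in all levels

We keep the notation of §2.2.

**Theorem 3.3.1.** *Let $\boldsymbol\lambda$ be any $l$-partition, with componentwise $e$-core $\boldsymbol\lambda^\bullet$ and quotient $\boldsymbol\mu$. Let $\theta$ be the specialisation of the parameters of level $el$ given by $q\mapsto q^e$ and $Q_{j,r}\mapsto Q_jq^{y_{j,r}}$. Then, in $\mathbb Z[Q_1^{\pm1},\dots,Q_l^{\pm1},q^{\pm1}]$,*
$$\tilde s_{\boldsymbol\lambda}=(-1)^{(e-1)|\boldsymbol\mu|}\operatorname{sgn}_e(\boldsymbol\lambda)\;\tilde s_{\boldsymbol\lambda^\bullet}\;\theta(\tilde s_{\boldsymbol\mu}).$$

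*Proof.* Take $\Omega=\{Q_jq^x\}$, $\deg(Q_jq^x)=x$ and $t=q^e$. Let $Z=\{Q_jq^{\lambda^j_k-k}\}$. The three Schur elements in the statement are $S_q(Z)$, $S_q(Z^t)$ and $S_t(Z)$.

Since $(Z^t)^q=Z^q$, the lists $\pi_q\pi_t\mathbf z$ and $\pi_q\mathbf z$ differ by a permutation. The last factor in Proposition 3.2.2 is its sign. Removing a rim $e$-hook moves one bead past as many beads of its $q$-runner as the leg length, so this sign is $\operatorname{sgn}_e(\boldsymbol\lambda)$. Finally, $|\boldsymbol\lambda|+|\boldsymbol\lambda^\bullet|+|\boldsymbol\mu|\equiv(e-1)|\boldsymbol\mu|\pmod2$. ∎

For $l=1$, the $y_{1,r}$ are the entries of the multicharge $\tilde{\mathbf s}$ of [CGJ], up to order and a common shift. So we recover [CGJ, Theorem 3.3.1] and determine its sign.

**Example 3.3.2.** Let $e=2$, $\boldsymbol\lambda=((2),(1))$ and $u=Q_1/Q_2$. Then $\boldsymbol\lambda^\bullet=(\emptyset,(1))$, and the parameters of the quotient are $(Q_1,Q_1q,Q_2q^2,Q_2q^{-1})$. The only node of $\boldsymbol\mu$ lies in the second component. We obtain
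$$\tilde s_{\boldsymbol\lambda}=-\,\underbrace{(q-1)(1-u^{-1})}_{\tilde s_{\boldsymbol\lambda^\bullet}}\;\underbrace{(q^2-1)(1-q)(1-uq^{-1})(1-uq^2)}_{\theta(\tilde s_{\boldsymbol\mu})}.$$

We turn to the $(e,\mathbf s)$-core. In $\mathbb C(v)$, put $q=v^l$ and $t=\exp(-2\pi i/l)\,v^e$, so that $t^l=q^e$. Let $\Omega$ be the group generated by $q$ and $t$, graded by the degree in $v$. Each element of $\Omega$ is uniquely of the form $q^xt^{-j}$ with $1\le j\le l$. It is also uniquely of the form $q^rt^k$ with $0\le r<e$.

Define two specialisations:

- $\sigma_{\mathbf s}$, in level $l$, has Hecke parameter $q$ and sends $Q_j$ to $q^{s_j}t^{-j}$;
- $\sigma'_{\mathbf d}$, in level $e$, has Hecke parameter $t$ and sends $Q_r$ to $q^rt^{d_r}$.

Let $\mathbf z_{\mathbf s}$ list the elements $q^xt^{-j}$ with $x<s_j$ that have degree at least $N$, for $N\ll0$. Put
$$\Delta(\mathbf s,\mathbf s^\circ)=\Psi(\mathbf z_{\mathbf s^\circ})/\Psi(\mathbf z_{\mathbf s}).$$

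**Theorem 3.3.3.** *Let $\mathbf s\in\mathbb Z^l$, and let $\boldsymbol\lambda$ have $(e,\mathbf s)$-core $\boldsymbol\lambda^\circ$ and level-rank quotient $\boldsymbol\nu$. Then*
$$\sigma_{\mathbf s}(\tilde s_{\boldsymbol\lambda})=\pm\,\sigma_{\mathbf s^\circ}(\tilde s_{\boldsymbol\lambda^\circ})\;\sigma'_{\mathbf d}(\tilde s_{\boldsymbol\nu})\;\Delta(\mathbf s,\mathbf s^\circ),$$
*and all these factors are non-zero. Up to sign, $\Delta(\mathbf s,\mathbf s^\circ)$ depends only on $e$, $\mathbf s$ and $\mathbf s^\circ$. It equals $\pm1$ if $\mathbf s^\circ=\mathbf s$. In general, it is a unit of $\mathbb C[v^{\pm1}]$ times $H(\mathbf s^\circ)/H(\mathbf s)$, where*
$$H(\mathbf s)=\prod_{i,j}\ \prod_{\substack{h\in\mathbb Z\\lh+e(j-i)>0}}\bigl(q^ht^{j-i}-1\bigr)^{(s_i-s_j-h)_+}.$$

*Proof.* Let $Z=\{q^xt^{-j}\mid x\in X_j\}$. Both moves of §2.2 multiply a bead by $t^{-1}$, so $Z^t$ is the configuration of $X^\circ$. Since $q^{r+ek}t^{-j}=q^rt^{lk-j}$, the $t$-runners carry $\boldsymbol\nu$, with parameters $q^rt^{d_r}$. The lists $\pi_q\mathbf z$ and $\pi_q\pi_t\mathbf z$ are $\mathbf z_{\mathbf s}$ and $\mathbf z_{\mathbf s^\circ}$, up to order.

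Proposition 3.2.2 now gives the identity, with its sign, and Lemma 3.2.1 gives the non-vanishing. The identity also shows that $\pm\Delta$ does not depend on $N$.

In $\Psi(\mathbf z_{\mathbf s})$, the factors $1-z/\omega$ in which $\omega$ is a bead cancel against the denominator, up to units. The difference of two beads of equal degree is a unit. There remains one factor for each pair consisting of a bead and an empty position of smaller degree. Exactly $(s_i-s_j-h)_+$ such pairs lie on the runners $i$ and $j$ with ratio $q^ht^{j-i}$. ∎

**Remark 3.3.4.** Setting $v=\exp(2\pi i/(el))$ gives $t=1$ and $q=\exp(2\pi i/e)$. So $\sigma_{\mathbf s}$ defines a semisimple deformation of the algebra whose blocks are described by cores in [JL]. Within one such block, the Schur elements agree with those of the level-rank quotients, up to signs and one common factor.

**Example 3.3.5.** The factor $\Delta$ cannot be omitted. Take $l=2$, $e=3$, $\mathbf s=(0,0)$ and $\boldsymbol\lambda=((1),\emptyset)$. Then $\boldsymbol\lambda^\circ$ is empty, $\mathbf s^\circ=(-1,1)$, $\boldsymbol\nu=((1),\emptyset,\emptyset)$ and $\mathbf d=(-1,-2,-3)$. We have
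$$\sigma_{\mathbf s}(\tilde s_{\boldsymbol\lambda})=(q-1)(1-t),\qquad\sigma'_{\mathbf d}(\tilde s_{\boldsymbol\nu})=(t-1)(1-q)(1-t/q).$$
So $\Delta=\pm(1-t/q)^{-1}$.

### 3.4. Divisibility of Schur elements

Now $q$ is again an indeterminate. Let $\theta_{\mathbf s}$ be the specialisation $Q_j\mapsto q^{s_j}$, denoted by $\theta_{1,\mathbf s}$ in [CGJ]. Divisibility is understood in $\mathbb Z[q^{\pm1}]$, and $\Phi_m$ is the $m$-th cyclotomic polynomial. The next lemma is known from [CJ1, CJ2]; we include a short proof.

**Lemma 3.4.1.** *We have $\theta_{\mathbf s}(\tilde s_{\boldsymbol\lambda})\neq0$ if and only if $X$ is nested. In that case, up to a unit,*
$$\theta_{\mathbf s}(\tilde s_{\boldsymbol\lambda})=\prod_h(q^h-1)^{c_h(X)}=\prod_m\Phi_m(q)^{w_m(X)}.$$

*Proof.* Take indeterminates $u_1,\dots,u_l$. Apply Lemma 3.2.1 with $\Omega=\{u_jq^x\}$, $\deg(u_jq^x)=lx+j$ and $Z=\{u_jq^x\mid x\in X_j\}$. Cancel as in the proof of Theorem 3.3.3. Up to a signed monomial, the value of $\tilde s_{\boldsymbol\lambda}$ at $Q_j=u_jq^{s_j}$ is
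$$\prod\bigl(q^hu_i/u_j-1\bigr)^{\min(|X_i\setminus(X_j+h)|,\,|(X_j+h)\setminus X_i|)}.$$
Here the product is over the triples $(i,j,h)$ with $h>0$, or with $h=0$ and $i>j$. The exponents with $h=0$ all vanish exactly when $X$ is nested. Now put $u_j=1$ and use (2.1). ∎

Since $X^\circ$ is nested, Propositions 2.3.3 and 2.4.1 give the following.

**Proposition 3.4.2.** *For all $e$, $\mathbf s$ and $\boldsymbol\lambda$, the element $\theta_{\mathbf s^\circ}(\tilde s_{\boldsymbol\lambda^\circ})$ divides*
$$\theta_{\mathbf s}(\tilde s_{\boldsymbol\lambda})\prod_{\substack{1\le h<D\\e\nmid h}}(q^h-1)^{B_h(\mathbf s)}.$$
*This remains true if all factors $\Phi_m$ with $m\mid e$ are deleted from the last product.*

By Proposition 2.3.3, none of the exponents $B_h(\mathbf s)$ can be lowered in the underlying inclusion of multisets of hook lengths. Divisibility of polynomials is weaker than that inclusion, and the next theorem says when it holds with no extra factor.

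**Theorem 3.4.3.** *Let $\mathbf s\in\mathbb Z^l$ and $D=\max s_j-\min s_j$. Assume that $e\geq4$ or $D\le e+1$. Then $\theta_{\mathbf s^\circ}(\tilde s_{\boldsymbol\lambda^\circ})$ divides $\theta_{\mathbf s}(\tilde s_{\boldsymbol\lambda})$ for every $l$-partition $\boldsymbol\lambda$ if and only if one of the following holds:*

1. *every positive integer less than $D$ divides $e$;*
2. *$D=3$, $e$ is odd, and $\mathbf s$ satisfies (2.5);*
3. *$D=4$, $e\equiv3\pmod6$, and $\mathbf s$ satisfies (2.6).*

*Proof.* By Lemma 3.4.1, the divisibility holds for all $\boldsymbol\lambda$ if and only if $(e,\mathbf s)$ is good at every $m$. By Proposition 2.4.1, only the $m<D$ not dividing $e$ matter. If there are none, we are in case (1).

Suppose that $2$ is the only such integer. Then $e\geq3$ is odd, and either $D=3$, or $D=4$ and $3\mid e$. Proposition 2.4.3 gives cases (2) and (3).

Suppose finally that some $m$ with $3\le m<D$ does not divide $e$. Our assumption then forces $e\geq4$. We show that Proposition 2.4.2 applies.

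If some integer in $[3,D-1]$ is prime to $e$, let $m$ be the largest one. Since $e\geq4$, any $e-2$ consecutive integers include one congruent to $\pm1$ modulo $e$. By the maximality of $m$, we get $D\le m+e-2$, and Proposition 2.4.2(1) applies.

Otherwise, no integer in $[3,D-1]$ is prime to $e$. Then $3\mid e$, so $m\geq4$ and $D\geq5$, and hence $e$ is even. Let $b$ be the odd part of $e$. The integer $b+2$ is prime to $e$, so $D\le b+2\le e/2+2$. Since $g=\gcd(m,e)\geq2$, we obtain $D\le e-e/g+2$, and Proposition 2.4.2(2) applies. ∎

**Example 3.4.4.** Let $e=5$, $\mathbf s=(0,5)$ and $\boldsymbol\lambda=((2),(2,1,1))$. Then
$$X_1=\mathbb Z_{\le-2}\cup\{1\},\qquad X_2=\mathbb Z_{\le1}\cup\{3,4,6\}.$$
The core is obtained by moving the bead $4\in X_2$ to position $-1$ in $X_1$. Thus $\boldsymbol\lambda^\circ=((1),(3,1))$ and $\mathbf s^\circ=(1,4)$. The absolute hook lengths of $X$ and $X^\circ$ are, respectively,
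$$\{1,1,1,1,2,2,4,4,4,5,6,7\}\qquad\text{and}\qquad\{1,1,1,1,2,3,3,4,4,6\}.$$
So $w_3(X)=1$ and $w_3(X^\circ)=3$, and the full exponent $B_3(\mathbf s)=2$ of Proposition 3.4.2 is needed.

The extra factor printed in [CGJ, Proposition 3.4.1] is $\prod_{i<j}\prod_{h=1}^{|s_i-s_j|-1}(q^h-1)$. Here it contains $\Phi_3$ only once, so that statement fails as printed. It becomes correct when each $q^h-1$ is given the exponent $|s_i-s_j|-h$, which is what [CGJ, Proposition 2.3.9] provides.

**Remark 3.4.5.** Outside the range of Theorem 3.4.3, the case $e=1$ is trivial, since the core is empty. For $e=3$ and $D\geq5$ with $D\not\equiv1\pmod3$, divisibility fails by Proposition 2.4.2(1) with $m=D-1$. We have not classified the remaining cases, namely $e=2$ with $D\geq4$, and $e=3$ with $D\in\{7,10,13,\dots\}$.
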